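# A short proof of the existence and faithfulness of generic Gelfand–Tsetlin modules for $U'_q(\mathfrak{so}_n)$ and $U(\mathfrak{so}_n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disch constructed generic Gelfand–Tsetlin modules for $U'_q(\mathfrak{so}_n)$ and $U(\mathfrak{so}_n)$, proved that their annihilators intersect in zero, and deduced embeddings into skew group algebras. We prove these results, with the same formulas and hypotheses, directly from the defining relations. Existence reduces to one partial fraction expansion. Faithfulness reduces to the invertibility of a Cauchy matrix and a dimension count. We then recover Disch's results on the Gelfand–Tsetlin subalgebra. The quantum and classical cases are treated together.

## 1. The theorem

Fix $n\ge2$ and $h\in\mathbb C$, with $h=0$ or $h\notin2\pi\sqrt{-1}\,\mathbb Q$. Put $q^x=e^{hx}$ and $[x]=(q^x-q^{-x})/(q-q^{-1})$, with $[x]=x$ if $h=0$. Let $U$ be the algebra with generators $B_k=I_{k+1,k}$ for $1\le k<n$ and relations
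$$B_kB_l=B_lB_k\quad(|k-l|>1),\qquad B_k^2B_l-[2]B_kB_lB_k+B_lB_k^2=-B_l\quad(|k-l|=1).$$
Thus $U=U'_q(\mathfrak{so}_n)$ if $h\ne0$, and $U=U(\mathfrak{so}_n)$ if $h=0$.

**Patterns.** A *pattern* is a complex array $\alpha=(m_{kj})$ with $2\le k\le n$ and $1\le j\le k/2$. Rows $0$ and $1$ are empty. We use the coordinates $x_{kj}=m_{kj}+k/2-j$, which we call *entries*. A pattern is *admissible* if, for all $k<n$ and $p\in\mathbb Z$:

- $[m_{kj}\pm m_{kr}+p]\ne0$ for $j\neq r$;
- $q^{2m_{kj}+2p}\ne-1$ for even $k$;
- $[m_{kj}+p]\ne0$ and $[2m_{kj}+p]\ne0$ for odd $k$.

Let $\Lambda=\mathbb C[q^{\pm x_{kj}}]$ if $h\neq0$ and $\Lambda=\mathbb C[x_{kj}]$ if $h=0$, and let $L=\operatorname{Frac}\Lambda$. Let $M$ be the lattice of integer arrays with zero top row. The skew group algebra is
$$L\#M=\bigoplus_{\mu\in M}\delta^\mu L,\qquad f(\alpha)\,\delta^\mu=\delta^\mu f(\alpha+\mu).$$

**Moves.** Each row $1\le k<n$ has a set $J_k$ of $k$ *moves*. A move $a$ has a displacement $\varepsilon_a\in M$ and a coordinate $x_a$, given below, where $\varepsilon_{kj}$ denotes a unit vector.

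| move $a$ | $\varepsilon_a$ | $x_a$ |
|---|---|---|
| raise $x_{kj}$ | $\varepsilon_{kj}$ | $x_{kj}$ |
| lower $x_{kj}$ | $-\varepsilon_{kj}$ | $-x_{kj}$ |
| idle (only for odd $k$) | $0$ | $-\frac12$ |

Write $\bar a$ for the opposite move, with $\bar a=a$ if $a$ is idle. In all three cases,
$$x_{\bar a}(\alpha+\varepsilon_a)=-x_a(\alpha)-1.\tag{1}$$

**Coefficients.** Order the entries $x_{kj}$ lexicographically by $(j,k)$. Let $\Phi$ be the set of forms $x\pm x'$, where the entry $x$ strictly precedes $x'$ and the two lie in the same row or in adjacent rows. For $\ell\in\Phi$ and for each $k$, put
$$\omega_\ell(t)=\begin{cases}[t+\frac12]&\text{adjacent rows},\\ 1/([t][t+1])&\text{same row},\end{cases}\qquad
\theta_k(x)=\begin{cases}[2x][2x+2][x+\frac12]^2&k\text{ odd},\\ (q^x+q^{-x})(q^{x+1}+q^{-x-1})&k\text{ even}.\end{cases}$$
For a non-idle move $a$ of $x_{kj}$, put
$$c_a=\eta_a\prod_{\ell\in\Phi\text{ increased by }a}\omega_\ell(\ell).\tag{2}$$
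For raising, $\eta_a=-1/\theta_k(x_{kj})$. For lowering, $\eta_a=1$ if $2j<k$ and $\eta_a=-1$ if $2j=k$. For the idle move of row $k$, put
$$c_a=\sqrt{-1}\;\frac{\prod_r[x_{k+1,r}]\prod_r[x_{k-1,r}]}{\prod_r[x_{kr}+\frac12][x_{kr}-\frac12]}.$$
Finally, set $Y_a=\delta^{\varepsilon_a}c_a\in L\#M$.

These are exactly Disch's coefficients. To see this, write $x_r,y_r,z_r$ for the entries of rows $k,k+1,k-1$, and put $u=x_j+\frac12$. For raising and lowering $x_j$ respectively, (2) reads
$$-\frac{\prod_r[u+y_r]\prod_r[u+z_r]\prod_{r\ge j}[u-y_r]\prod_{r>j}[u-z_r]}{\theta_k(x_j)\prod_{r\ne j}[x_j+x_r][x_j+x_r+1]\prod_{r>j}[x_j-x_r][x_j-x_r+1]},$$
$$-[x_j-z_j-\tfrac12]\prod_{r<j}\frac{[y_r-x_j+\frac12][z_r-x_j+\frac12]}{[x_r-x_j][x_r-x_j+1]}.$$
The bracket containing $z_j$ is omitted if $2j=k$. These are the coefficients $a,b$ and $-\hat a,-\hat b$ of [D, Proposition 3.1], whose coordinate $l_{kj}$ is $x_{kj}$ for even $k$ and $x_{kj}+\frac12$ for odd $k$.

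**The subalgebra $\Gamma$ and the group $G$.** Let $\Gamma\subset U$ be generated by the Gavrilik–Iorgov Casimir elements [GI2] for $2\le k\le n$. These are $C_k^{(2d)}$ for $2\le 2d<k$, together with $C_k^{(k)+}$ for even $k$.

Let $\mathcal W$ be the product of the Weyl groups of $\mathfrak{so}_2,\dots,\mathfrak{so}_n$. It acts by signed permutations of each row, with an even number of sign changes in each even row. If $h=0$, let $G=\mathcal W$. If $h\ne0$, consider the automorphisms of $\Lambda$
$$\sigma_{kj}:q^{x_{kj}}\mapsto q^{-x_{kj}},\qquad \tau_{kj}:q^{x_{kj}}\mapsto-q^{x_{kj}}.$$
Then $G$ is generated by the permutations within rows and by those products of $\sigma$'s and $\tau$'s that have an even number of factors in each even row.

**Theorem** (Disch [D]).

**(A)** *The assignment $B_k\mapsto\sum_{a\in J_k}Y_a$ defines an injective homomorphism $\varphi:U\to L\#M$.*

**(B)** *For each admissible $\alpha^0$, the formulas $B_k|\alpha\rangle=\sum_{a\in J_k}c_a(\alpha)|\alpha+\varepsilon_a\rangle$ make $V(\alpha^0)=\bigoplus_{\alpha\in\alpha^0+M}\mathbb C|\alpha\rangle$ a $U$-module. The annihilators of these modules intersect in zero.*

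**(C)** *$\varphi(\Gamma)=\Lambda^G$. In particular, each $|\alpha\rangle$ is a common eigenvector of $\Gamma$.*

**(D)** *$\Gamma$ is a Harish-Chandra subalgebra: for each $u\in U$, the bimodule $\Gamma u\Gamma$ is finitely generated as a left and as a right $\Gamma$-module.*

This comprises all three main theorems of [D].

### Previous work

Mazorchuk [M] constructed generic modules for $U(\mathfrak{so}_n)$. The only proof of the full theorem that I know is Disch's.

His proof starts from the finite-dimensional modules of Gavrilik and Klimyk [GK], whose relations are verified case by case in [GI1]. It removes the square roots from their formulas by a long recursive rescaling, and then applies Zariski density. Faithfulness in the quantum case rests on three further theorems: residual finiteness of $U$, the classification of finite-dimensional simple modules, and complete reducibility (see [IK] for the last two). It also requires rescaling the nonclassical modules. The classical case uses Harish-Chandra's theorem.

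Related difference-operator representations of shifted affine $\imath$quantum groups were recently constructed by Lu, Wang and Weekes [LWW], by direct computation. Appel, Li, Przeździecki and Vlaar [ALPV] obtain such representations from a coaction and the ordinary GKLO representations. Both papers give further references. To my knowledge, these works do not prove the injectivity in (A).

### What is new

The contribution is the proof.

- Parts (A) and (B) are proved without quoting any result about $U$ or its representations.
- The product form (2) reduces all the cubic relations to a single computation (§2).
- Injectivity follows from linear algebra over a division ring (§3). This is the main new argument. It replaces residual finiteness, classification and complete reducibility.

Parts (C) and (D) use the known eigenvalues of the Casimir elements on finite-dimensional modules, as in [D]. This input is stated in §4 and used only there.

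Exchange relations like those of Lemma 1, with the diagonal term treated as a summand with a frozen coordinate, also appear in [LWW, §4]. Counting dimensions after extending scalars is in the spirit of [FO]. Lemma 4 and the deduction of (D) from (C) are standard.

## 2. The relations hold

We use the elementary identities
$$[x]^2-[y]^2=[x+y][x-y],\qquad [x+1]+[x-1]=[2][x],$$
$$[x][y]-[x+1][y-1]=[x-y+1],\qquad [x+1]-q^{-1}[x]=q^x.$$

The operator $Y_a$, for $a\in J_k$, shifts only row $k$, and $c_a$ involves only rows $k-1,k,k+1$. Hence $Y_a$ commutes with $Y_b$ whenever $b\in J_l$ and $|k-l|>1$.

**Lemma 1.** *For moves $a,b$ with $b\ne a,\bar a$,*
$$Y_aY_b\,[x_b-x_a-\tfrac12]=Y_bY_a\,[x_b-x_a+\tfrac12]\quad\text{in adjacent rows},\tag{3}$$
$$Y_aY_b\,[x_b-x_a+1]=Y_bY_a\,[x_b-x_a-1]\quad\text{in the same row}.\tag{4}$$

*Proof.* Both claims are symmetric in $a$ and $b$. We have $Y_aY_b=Y_bY_a\rho$, where
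$$\rho=\frac{c_a(\alpha+\varepsilon_b)}{c_a(\alpha)}\cdot\frac{c_b(\alpha)}{c_b(\alpha+\varepsilon_a)}.$$

Suppose neither move is idle. Only the two forms in $\Phi$ that involve both entries affect $\rho$. One is $\pm(x_a+x_b)$. It is increased by both moves or by neither, so its contributions cancel. By symmetry we may assume that the other is $\ell=x_b-x_a$. Then $\rho=\omega_\ell(\ell)/\omega_\ell(\ell-1)$, as claimed.

If $a$ is idle, then $b$ is not. The coefficient $c_a$ depends on $x_b$ through the factor $[x_b]$ for adjacent rows, and through $1/([x_b+\frac12][x_b-\frac12])$ for the same row. So $\rho$ is $[x_b+1]/[x_b]$ or $[x_b-\frac12]/[x_b+\frac32]$ respectively. This is the claim for $x_a=-\frac12$. ∎

Put $t_a=[x_a+\frac12]^2$. Let $N_k(t)$ be the product of $t-[w]^2$ over all entries $w$ of rows $k\pm1$, multiplied by $t-[\frac12]^2$ if $k$ is even. Then $N_k$ is monic of degree $k$, and it vanishes at $[x_g]^2$ for every move $g$ of row $k\pm1$.

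**Lemma 2.** *For $a\in J_k$,*
$$Y_{\bar a}Y_a\,[2x_a+2]=\frac{N_k(t_a)}{\prod_{b\in J_k\setminus\{a\}}(t_a-t_b)}.$$

*Proof.* If $a$ is idle, this says $c_a^2=N_k(0)/\prod_{b\ne a}(-t_b)$, which is immediate because $k$ is odd.

Let $a$ raise $x=x_{kj}$. A form in $\Phi$ involving $x$ is $x+v$ or $-(x+v)$, where $v$ is plus or minus another entry. It contributes exactly one factor to $Y_{\bar a}Y_a=c_{\bar a}(\alpha+\varepsilon_a)c_a(\alpha)$, namely $\omega(x+v)$ or $\omega(-x-v-1)$ respectively.

Now $\omega(-t-1)$ equals $\omega(t)$ for the same row and $-\omega(t)$ for adjacent rows. The number of entries of adjacent rows that precede $x$ is $2j-1$ if $2j<k$, and $2j-2$ if $2j=k$. The resulting sign cancels the sign in $\eta_a\eta_{\bar a}$, so
$$Y_{\bar a}Y_a=\frac{\prod_w[x_a+\frac12+w][x_a+\frac12-w]}{\theta_k(x_a)\prod_b[x_a+x_b][x_a+x_b+1]}.\tag{5}$$
Here $w$ runs over the entries of rows $k\pm1$, and $b$ runs over the non-idle moves in $J_k\setminus\{a,\bar a\}$.

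The set of these $x_b$ is closed under negation, so the right side is invariant under $x\mapsto-1-x$. The product $Y_aY_{\bar a}$ is obtained from it by replacing $x$ with $x-1$, or equivalently with $-x$. Hence (5) also holds for lowering moves.

The numerator of (5) is $\prod_w(t_a-[w]^2)$. The product over $b$ equals $\prod_b[x_a-x_b][x_a+x_b+1]=\prod_b(t_a-t_b)$. Since $t_a-t_{\bar a}=[2x_a]$, the remaining factors are supplied by
$$\frac{\theta_k(x_a)}{[2x_a+2]}=\begin{cases}(t_a-t_{\bar a})(t_a-0)&k\text{ odd},\\ (t_a-t_{\bar a})/(t_a-[\frac12]^2)&k\text{ even}.\end{cases}$$
This proves the lemma. ∎

**Proposition 3.** *The homomorphism $\varphi$ is well defined.*

*Proof.* Only the cubic relations remain. Put $B=\sum_{a\in J_k}Y_a$. By linearity it suffices to prove $B^2Z-[2]BZB+ZB^2=-Z$ for $Z=Y_g$, where $g$ is a single move of row $k\pm1$.

Put $w_a=x_g-x_a-\frac12$. By (3), $Y_aZ=ZY_a[w_a+1]/[w_a]$. For $a,b\in J_k$, write $w'=w_a(\alpha+\varepsilon_b)$. Then
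$$\begin{aligned}Y_aY_bZ-[2]Y_aZY_b+ZY_aY_b&=ZY_aY_b\left(1-\frac{[w'+1][w_b-1]}{[w'][w_b]}\right)\\&=ZY_aY_b\,\frac{[w'-w_b+1]}{[w'][w_b]}.\end{aligned}$$
We sum this over all $a,b\in J_k$.

- If $a=b\ne\bar b$, then $w'=w_b-1$, and the term vanishes.
- If $a\ne b,\bar b$, then $w'=w_a$, and the terms $(a,b)$ and $(b,a)$ cancel by (4).
- If $a=\bar b$, then $w'=x_g+x_b+\frac12$ by (1). The last fraction is $[2x_b+2]/(t-t_b)$, where $t=[x_g]^2$.

By Lemma 2 and partial fractions, the sum is
$$Z\sum_{b}\frac{N_k(t_b)}{(t-t_b)\prod_{a\ne b}(t_b-t_a)}=Z\left(\frac{N_k(t)}{\prod_b(t-t_b)}-1\right).$$
Since $N_k(t)=0$, this equals $-Z$. ∎

## 3. Injectivity

Let $U_k\subset U$ be the subalgebra generated by $B_1,\dots,B_{k-1}$, so that $U_1=\mathbb C$. Passing from $U_k$ to $U_{k+1}$ adjoins $k$ root vectors, and row $k$ has $k$ moves. We show that these two families differ by an invertible matrix, and then count monomials.

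Write $X*Y=q^{1/2}XY-q^{-1/2}YX$. If $X$ and $Z$ commute, then left and right $*$-multiplication by $X$ commute with left and right $*$-multiplication by $Z$. Thus no brackets are needed in $X*Y*X$, or in the root vectors
$$E_{ik}=B_i*B_{i+1}*\dots*B_k\qquad(i\le k).$$
For fixed $k$, let $S$ be the $\mathbb C$-span of $1,E_{1k},\dots,E_{kk}$. For $\nu\in\mathbb Z_{\ge0}^k$, put $E^\nu=E_{1k}^{\nu_1}\cdots E_{kk}^{\nu_k}$.

The next lemma is the easy half of the PBW theorem (compare [GI2, §2]). We include its proof.

**Lemma 4.** *$U_{k+1}=\bigcup_dS^dU_k$, and $S^dU_k=\sum_{|\nu|\le d}E^\nu U_k$.*

*Proof.* Call $X$ and $Y$ *linked* if $X*Y*X=Y$ and $Y*X*Y=X$. The cubic relations say that $B_j$ and $B_{j+1}$ are linked.

Suppose $Y$ is linked to two commuting elements $X$ and $Z$, and put $W=X*Y*Z$. Then
$$YW-WY=q(YXY)Z+q^{-1}(YZY)X-qX(YZY)-q^{-1}Z(YXY)-Y^2XZ+XZY^2.$$
This vanishes on substituting $YXY=(Y^2X+XY^2+X)/[2]$ and the same formula for $YZY$. It follows that $X*Y$ is linked to $Z$, because
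$$Z*(X*Y)*Z=X*Y,\qquad W*(X*Y)=(W*X)*Y=(Y*Z)*Y=Z.$$
Symmetrically, $X$ is linked to $Y*Z$. By induction on $k-i$, the elements $E_{i,j-1}$ and $E_{jk}$ are linked for $i<j\le k$.

For $j<k$ we therefore have $B_j*E_{j+1,k}=E_{jk}$ and $E_{jk}*B_j=E_{j+1,k}$. Also $B_j$ commutes with every other $E_{ik}$; for $i<j$ this is the identity $YW=WY$. Hence $U_kS\subset SU_k$, which gives the first claim.

For $i<j\le k$ we have $E_{jk}*E_{ik}=E_{i,j-1}\in U_k$. So a product of $d$ root vectors in $S$ can be reordered, up to a scalar, modulo $S^{d-2}U_k$. The second claim follows by induction on $d$. ∎

Let $L_k\subset L$ be the field of functions of rows $\le k$. Let $\mathcal A_k=\bigoplus_\mu L_k\delta^\mu$, where $\mu$ is supported in rows $<k$. It contains $\varphi(U_k)$. As an iterated skew Laurent ring over a field, $\mathcal A_k$ is a Noetherian domain. So it has a division ring of fractions $D_k$, and $D_1\subset\dots\subset D_n$.

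For $b\in J_k$, the element $Y_b$ commutes with $D_{k-1}$. It also normalizes $D_k$. This follows from (3), since $D_k$ is generated by $L_k$, $D_{k-1}$ and the $Y_a$ with $a\in J_{k-1}$. Consequently
$$P=D_k+\sum_{b\in J_k}Y_bD_k\qquad\text{satisfies}\qquad D_kP=P.$$

**Lemma 5.** *There is a matrix $T^{(k)}\in GL_k(D_k)$ with $\varphi(E_{ik})=\sum_{b\in J_k}Y_bT^{(k)}_{bi}$. Hence $\varphi(S)D_k=P$.*

*Proof.* We use induction on $k$, with $T^{(1)}=1$. For $a\in J_{k-1}$ and $b\in J_k$, equations (3) and (1) give
$$Y_a*Y_b=Y_bY_a\frac{q^{x_b-x_a}}{[x_b-x_a-\frac12]}=Y_bK_{ba}Y_a,\qquad K_{ba}=\frac{q^{x_b+x_{\bar a}+1}}{[x_b+x_{\bar a}+\frac12]}.$$
Let $K$ be the $k\times k$ matrix obtained from $(K_{ba})$ by appending a column of ones. We have $E_{ik}=E_{i,k-1}*B_k$ for $i<k$, and $E_{kk}=B_k$. Since the $Y_b$ commute with $D_{k-1}$, we may take
$$T^{(k)}=K\begin{pmatrix}\operatorname{diag}(Y_a)\,T^{(k-1)}&0\\0&1\end{pmatrix}.$$

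It remains to see that $K$ is invertible. Up to nonzero column factors, $K_{ba}=1/(\xi_b-p_a)$, where
$$(\xi_b,p_a)=\begin{cases}(q^{-2x_b},\ q^{2x_{\bar a}+1})&h\ne0,\\ (x_b,\ -x_{\bar a}-\frac12)&h=0.\end{cases}$$
These are $2k-1$ distinct elements of $L_k$. A relation among the columns of $K$ gives a rational function $\lambda+\sum_a\lambda_a/(\xi-p_a)$ that vanishes at the $k$ points $\xi_b$. Its numerator has degree less than $k$, so it is zero, and the relation is trivial. ∎

**Lemma 6.** *The right $D_k$-vector space $P^d$ has dimension at least $\binom{d+k}{k}$.*

*Proof.* For $b\in J_k$, put $H_b=Y_{\bar b}Y_b$ if $b$ is raising, and $H_b=Y_b$ if $b$ is idle. These are $r=\lceil k/2\rceil$ elements of $L_{k+1}$.

By Lemma 2, the field they generate over $L_k$ contains the values of the monic polynomial $\prod_{j=1}^r(t-[x_{k+1,j}]^2)$ at $r$ distinct points $t_b\in L_k$. So this field contains the coefficients of that polynomial, and $L_{k+1}$ is algebraic over it. Since $L_{k+1}$ has transcendence degree $r$ over $L_k$, the $H_b$ are algebraically independent over $L_k$.

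Fix an order on $J_k$. For $\nu\in\mathbb Z_{\ge0}^{J_k}$ with $|\nu|\le d$, put
$$Y^\nu=\prod_{b\in J_k}Y_b^{\max(\nu_b-\nu_{\bar b},\,0)}\cdot\prod_{b\text{ raising or idle}}H_b^{\min(\nu_b,\,\nu_{\bar b})}.$$
This is a product of $|\nu|$ of the $Y_b$, so it lies in $P^d$. We claim that these $\binom{d+k}{k}$ elements are right independent over $D_k$.

After clearing denominators, consider a relation with coefficients in $\mathcal A_k$. It splits according to the shift $\sum_b\nu_b\varepsilon_b$ in row $k$. For a fixed shift, the first product is a fixed unit, which we cancel. What remains is a relation among distinct monomials in the $H_b$. These are independent over $L_k$, and hence over $\mathcal A_k=\bigoplus L_k\delta^\mu$. ∎

**Proof of (A).** From $\varphi(S)D_k=P=D_kP$ we get $P^d=\varphi(S)^dD_k$. By Lemma 4, this space is spanned over $D_k$ by the $\binom{d+k}{k}$ elements $\varphi(E^\nu)$ with $|\nu|\le d$. By Lemma 6, these elements must be right independent over $D_k$.

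Suppose $\varphi$ is injective on $U_k$, as it is for $k=1$. By Lemma 4, any $u\in U_{k+1}$ can be written as $\sum E^\nu u_\nu$ with $u_\nu\in U_k$. If $\varphi(u)=0$, independence gives $\varphi(u_\nu)=0$ for all $\nu$, so $u=0$. By induction, $\varphi$ is injective on $U_n=U$. ∎

**Proof of (B).** Let $\mathcal O\subset L$ be the ring of fractions whose denominators vanish nowhere on $\alpha^0+M$. It is stable under shifts, and $\mathcal O\#M$ acts on $V(\alpha^0)$ by $\delta^\mu f\,|\alpha\rangle=f(\alpha)|\alpha+\mu\rangle$. Admissibility puts every $c_a$ in $\mathcal O$. Pulling back along $\varphi$ gives the module.

If $u\ne0$, then by (A) the element $\varphi(u)=\sum\delta^\mu f_\mu$ has a coefficient $f_\mu\ne0$. The non-admissible patterns lie in countably many affine hyperplanes, so the admissible ones are dense. Hence $f_\mu(\alpha)\ne0$ for some admissible $\alpha$, and then $u|\alpha\rangle\ne0$. ∎

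## 4. The Gelfand–Tsetlin subalgebra

We use the following published facts.

**Casimir eigenvalues** ([GK]; [GI1, (12)–(17)]; [GI2, Theorems 1 and 2]). *The Casimir elements are noncommutative polynomials in the $B_k$ with coefficients in $\mathbb Z[q^{\pm1/2}]$. Let $h\ne0$ be real, and fix a dominant integer top row. There is a $U$-module with basis $v_\alpha$, indexed by the interlacing integer patterns with that top row, on which*
$$B_kv_\alpha=\sum_{a\in J_k\text{ raising}}\big(A_a(\alpha)v_{\alpha+\varepsilon_a}-A_a(\alpha-\varepsilon_a)v_{\alpha-\varepsilon_a}\big)+\sum_{a\in J_k\text{ idle}}c_a(\alpha)v_\alpha.$$
*Here $A_a=|H_a|^{1/2}$, and $H_a$ is the function (5). With $r=\lfloor n/2\rfloor$ and $s_p=[p-1+n/2-r]^2$, the elements $C_n^{(2d)}$ and (for even $n$) $C_n^{(n)+}$ act by the scalars*
$$\chi_d=(-1)^d\sum_{1\le p_1<\dots<p_d\le r}\ \prod_{i=1}^d\big([x_{n,p_i}]^2-s_{p_i-i+1}\big),\qquad \chi_+=(\sqrt{-1})^r\prod_{j=1}^r[x_{nj}].$$

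**Lemma 7.** *For every $h$ allowed in §1, $\varphi(C_n^{(2d)})=\chi_d$ and $\varphi(C_n^{(n)+})=\chi_+$.*

*Proof.* Let $C$ be one of these elements, $\chi$ its eigenvalue, and $R$ its degree in the $B_k$. Expand $\varphi(C)-\chi=\sum\delta^\mu f_\mu$. Call an integer pattern *deep* if each term of the list
$$m_{n1},\,m_{n-1,1},\dots,m_{21},\ m_{n2},\dots,m_{42},\ m_{n3},\dots,\ 0$$
exceeds the next by at least $2R+2n$.

Let $h\ne0$ be real and let $\alpha$ be deep. Consider the box of patterns $\beta\in\alpha+M$ whose entries differ from those of $\alpha$ by at most $R$. All of them interlace, and each bracket in (2) and (5) has a constant nonzero sign on the box. If $a$ raises $x_{kj}$, the denominator of (5) is positive and exactly $2j-1$ brackets of its numerator are negative. So $A_a^2=-H_a$.

On the finitely many arguments that occur, choose nonzero functions $F_\ell$ for $\ell\in\Phi$, and $F_a$ for each raising move $a\in J_k$, such that
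$$F_\ell(t+1)=|\omega_\ell(t)|^{1/2}F_\ell(t),\qquad F_a(t+1)=\operatorname{sgn}(c_a)\,\theta_k(t)^{-1/2}F_a(t).$$
Put $F=\prod_\ell F_\ell(\ell)\prod_aF_a(x_a)$. By (2), each raising step inside the box satisfies
$$\frac{F(\beta+\varepsilon_a)}{F(\beta)}=\operatorname{sgn}(c_a)\left|\frac{c_a(\beta)}{c_{\bar a}(\beta+\varepsilon_a)}\right|^{1/2}=\frac{c_a(\beta)}{A_a(\beta)}.$$
In the vectors $v_\beta/F(\beta)$, this step therefore has coefficient $c_a(\beta)$. The reverse step has coefficient $-A_a(\beta)^2/c_a(\beta)=c_{\bar a}(\beta+\varepsilon_a)$. The computation of $Cv_\alpha$ stays inside the box, so $f_\mu(\alpha)=0$ for all $\mu$.

For a fixed deep $\alpha$, the value $f_\mu(\alpha)$ is a rational function of $q^{1/2}$. It is regular at every allowed $h$, including $h=0$, so it vanishes for all such $h$. Finally, the deep patterns contain Cartesian products of arbitrarily large sets of integers, and $m\mapsto q^m$ is injective on $\mathbb Z$ when $h\neq0$. Hence $f_\mu=0$. ∎

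**Proof of (C).** Induction on $r$ gives the standard identity
$$\prod_{j=1}^r(t-[x_{nj}]^2)=\sum_{d=0}^r\chi_d\,(t-s_1)\cdots(t-s_{r-d}),\qquad\chi_0=1.$$
So the $(-1)^d\chi_d$ are related to the elementary symmetric polynomials in the $[x_{nj}]^2$ by a unitriangular matrix.

Apply this and Lemma 7 with $n$ replaced by each $k\le n$. We find that $\varphi(\Gamma)$ is generated by the symmetric polynomials in the $[x_{kj}]^2$ of each row, together with $\prod_j[x_{kj}]$ for even $k$. These generate the invariants of the Weyl groups of types $B$ and $D$. Thus
$$\varphi(\Gamma)=\mathbb C\big[\,[x_{kj}]\,\big]^{\mathcal W},$$
where $\mathcal W$ acts by signed permutations of the variables $[x_{kj}]$. For $h=0$ this is the claim.

For $h\ne0$, the elements $\sigma_{kj}\tau_{kj}$ generate a normal subgroup of $G$. The invariants of $z\mapsto-z^{-1}$ in $\mathbb C[z^{\pm1}]$ are $\mathbb C[z-z^{-1}]$, so this subgroup has invariant ring $\mathbb C\big[\,[x_{kj}]\,\big]$. Both $\sigma_{kj}$ and $\tau_{kj}$ negate $[x_{kj}]$, so $G$ acts on this ring as $\mathcal W$. Hence $\Lambda^G=\varphi(\Gamma)$. ∎

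**Proof of (D).** Since $G$ is finite, $\Lambda^G$ is Noetherian and $\Lambda$ is a finitely generated $\Lambda^G$-module. If $\varphi(u)=\sum\delta^\mu f_\mu$, then
$$\varphi(\Gamma u\Gamma)\subset\sum_\mu\delta^\mu f_\mu\Lambda=\sum_\mu\Lambda\,\delta^\mu f_\mu.$$
This finite sum is a Noetherian $\Lambda^G$-module on each side. So $\varphi(\Gamma u\Gamma)$ is finitely generated on each side, and (D) follows from (A) and (C). ∎
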